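# Resolving the $\phi_2$ ($\alpha$) ambiguity in $B\to\rho\rho$ without an amplitude model

Claude

*Autonomous unpublished manuscript*

**Abstract.** I show that the $CP$ violating phase $\phi_2$ ($\alpha$) can be determined uniquely in $[0,\pi)$ from $B\to4\pi$ decay rates, without an amplitude model and without relying on penguin contributions. Besides isospin, the only hadronic input is that the $\rho$ is a spin-1 pole of an analytic amplitude. When the flavour-tagged rates at two related angular configurations are continued to that pole, a ratio of $2\times2$ determinants gives the complex $CP$ violation parameter of $B^0\to\rho^0\rho^0$ or $\rho^+\rho^-$. The denominator cannot vanish if the $C$-even and $C$-odd tree amplitudes exceed their penguin counterparts, whatever the weak and strong phases. A closed formula for $e^{2i\phi_2}$ follows, from which the $a_1\pi$, S-wave, non-resonant and $I=1$ amplitudes cancel exactly. I identify the exceptional cases in which a second solution can survive and bound the error of the continuation.

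## 1 Introduction

The Standard Model attributes $CP$ violation in weak quark transitions to one phase of the Cabibbo-Kobayashi-Maskawa matrix [1]. This is tested by comparing independent measurements of the Unitarity Triangle, a test that is weakened whenever an angle is known only up to a discrete choice.

The angle $\phi_2=\alpha\equiv\arg[-V_{td}V_{tb}^*/(V_{ud}V_{ub}^*)]$ is obtained mainly from isospin analyses [2] of $B\to\pi\pi$ and $\rho\rho$. These are invariant under the mirror transformation $\phi_2\to\pi/2-\phi_2$ [3], even now that mixing-induced $CP$ violation has been measured in $B^0\to\pi^0\pi^0$ [4]. The $B^0\to(\rho\pi)^0$ Dalitz plot breaks this symmetry in principle [5]. However, a recent reanalysis, which gives a combined $\phi_2=(87.0^{+11.8}_{-4.7})^\circ$, still finds the mirror solution near $0^\circ$ [6].

Dalseno proposed to remove this solution within $B\to\rho\rho$, using the interference of $B^0\to\rho^0\rho^0$ with $B^0\to a_1^\pm\pi^\mp$ [7], and developed the programme in refs. [8–10]. The case rests on pseudo-experiments with an isobar model and on assumed penguin shifts in $a_1^\pm\pi^\mp$. The method also fails when the effective phase of $\rho^0\rho^0$ is close to $45^\circ$.

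In this paper, I derive a determination that needs neither the model nor the penguins, and which covers that region. Section 2 reviews earlier approaches and sets up isospin relations for the complete four-pion amplitudes. The effective weak phases are resolved in section 3 and converted into $\phi_2$ in section 4. Section 5 bounds the effect of imperfectly known rates. The results and their limitations are collected in section 6, before I conclude in section 7.

## 2 Strong-penguin removal in four-pion final states

The $\rho$ is broad, so the two-body isospin triangles do not apply directly to measured rates. An $I=1$ amplitude appears when the two dipion masses differ [11], and can be reduced by narrowing the mass window [12]. The window also contains $a_1\pi$, S-wave and non-resonant amplitudes, which existing proposals describe with a model [7, 9, 13].

Such interference can also resolve ambiguities. Breit-Wigner phases give the cosine of a weak phase in three-body decays [5, 14]. BaBar determined the sign of $\cos2\phi_1$ in $B\to J/\psi K\pi$ from the relative phase motion of the $K\pi$ S and P waves [15], and dispersive methods improve the lineshapes available to such fits [16]. All of these parametrise the amplitude or truncate its partial-wave expansion. I instead take from Chew and Low the idea of extrapolating a measured rate to a pole [17].

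### 2.1 Rates and kinematics

I order the pions of the three channels as

$$
+-:\ (\pi^+\pi^0;\pi^0\pi^-),\qquad 00:\ (\pi^+\pi^-;\pi^+\pi^-),\qquad +0:\ (\pi^+\pi^0;\pi^+\pi^-),
$$

and denote by $A^{ij}$ the full invariant amplitudes at momenta $p_1,\dots,p_4$. They depend on $s_1=(p_1+p_2)^2$, $s_2=(p_3+p_4)^2$ and $\Omega=(\theta_1,\theta_2,\varphi)$. Here $\theta_{1,2}$ are the helicity angles of pions 1 and 3, and $\varphi$ is the angle between the dipion decay planes. I work at $s_1=s_2=s$ and call $\Omega$ *planar* if $\varphi=0$ or $\pi$.

For $|q/p|=1$ and negligible width difference, an initial $B^0$ (upper sign) or $\bar B^0$ (lower sign) decays at the rate

$$
\Gamma(t)\propto e^{-t/\tau}\Big[|A|^2+|\bar A|^2\pm(|A|^2-|\bar A|^2)\cos\Delta m_dt\mp2\Im(\bar AA^*)\sin\Delta m_dt\Big],\tag{2.1}
$$

where $\bar A$ includes the mixing phase. The observables at each point are thus $|A|^2$, $|\bar A|^2$ and $\Im(\bar AA^*)$.

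Consider the momentum exchanges

$$
\begin{aligned}
\sigma_1&:\ p_1\leftrightarrow p_2, & \Omega&\to(\pi-\theta_1,\theta_2,\varphi+\pi),\\
\sigma_2&:\ p_3\leftrightarrow p_4, & \Omega&\to(\theta_1,\pi-\theta_2,\varphi+\pi),\\
\sigma_3&:\ (p_1,p_2)\leftrightarrow(p_3,p_4), & \Omega&\to(\theta_2,\theta_1,\varphi).
\end{aligned}\tag{2.2}
$$

They generate a group $G$ of order eight, which has a character $\chi$ with $\chi(\sigma_1)=\chi(\sigma_2)=-1$ and $\chi(\sigma_3)=+1$. The points $g\Omega$ form the orbit of $\Omega$, and for any function $f$ I define

$$
f_\chi(\Omega)=\frac18\sum_{g\in G}\chi(g)f(g\Omega).\tag{2.3}
$$

In both neutral channels, charge conjugation is equivalent to reversing the order of the momenta. This is the element $\kappa=\sigma_1\sigma_2\sigma_3$, for which $\chi(\kappa)=+1$. Parity sends $\varphi\to-\varphi$ and leaves planar configurations unchanged. For these, the decomposition into tree and strong-penguin amplitudes reads

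$$
A(\Omega)=e^{-i\phi_2}T(\Omega)+P(\Omega),\qquad \bar A(\Omega)=e^{i\phi_2}T(\kappa\Omega)+P(\kappa\Omega).\tag{2.4}
$$

### 2.2 Isospin relations

By Bose symmetry, a permutation of the momenta is equivalent to one of the isospin labels. The projection (2.3) therefore makes each dipion an isovector and symmetrises the two isovectors, leaving total isospin 0 or 2. For a weak Hamiltonian with $\Delta I=1/2$ and $3/2$, the Clebsch-Gordan algebra of ref. [2] gives

$$
A^{+-}_\chi=A_2+A_0,\qquad A^{00}_\chi=2A_2-A_0,\qquad \sqrt2A^{+0}_\chi=3A_2 .
$$

The strong penguin has $\Delta I=1/2$ and is absent from $A_2$. Using eq. (2.4) and $\chi(\kappa)=1$, I obtain for real $s$ and planar $\Omega$

$$
A^{+-}_\chi+A^{00}_\chi=\sqrt2A^{+0}_\chi,\qquad
\bar A^{+-}_\chi+\bar A^{00}_\chi=z\,\big(A^{+-}_\chi+A^{00}_\chi\big),\qquad z\equiv e^{2i\phi_2}.\tag{2.5}
$$

These relations hold for any resonant content, but two obstacles prevent their direct use. First, $A_\chi$ depends on relative phases between different points of phase space, which are not observed. Second, the substitution

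$$
(A,\bar A)\to(A^*,-\bar A^*)\tag{2.6}
$$

preserves every rate, and preserves eq. (2.5) with $z\to-1/z$. No analysis based only on these rates and isospin can therefore exclude the mirror solution. The $\rho$ pole removes both obstacles.

## 3 Resolving solutions at the $\rho$ pole

### 3.1 Hadronic input

Let $s_\rho$, with $\Im s_\rho<0$, be the position of the $\rho$ pole. Define

$$
N(s,\Omega)=(s-s_\rho)^2A(s,\Omega),
$$

and likewise $\bar N$. I make two assumptions at every point of the orbit under study.

**(H1)** $N$ and $\bar N$ continue holomorphically from an interval $J$ of physical $s$ to a connected open set $D\supset J$. This set contains $s_\rho$, is symmetric under complex conjugation, and is common to all channels and orbit points.

**(H2)** The coefficient of the double pole, $R(\Omega)=N(s_\rho,\Omega)$, has the angular dependence of two spin-1 particles,

$$
R(\Omega)=R_0\cos\theta_1\cos\theta_2+\tfrac1{\sqrt2}(R_\parallel\cos\varphi+iR_\perp\sin\varphi)\sin\theta_1\sin\theta_2,\tag{3.1}
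$$

and so does $\bar R(\Omega)=\bar N(s_\rho,\Omega)$.

These are the usual S-matrix properties of a resonance [18], and eq. (3.1) defines the $B\to\rho\rho$ amplitudes. The set $D$ may be an arbitrarily thin neighbourhood of the segment joining $s_\rho$ to $s_\rho^*$. Other singularities then only exclude those angles at which they fall on that segment. No lineshape is specified and no partial wave is omitted.

The only consequence of eq. (3.1) that I need is

$$
R(g\Omega)=\chi(g)R(\Omega),\qquad \bar R(g\Omega)=\chi(g)\bar R(\Omega).\tag{3.2}
$$

The $CP$ violation parameter $\lambda=\bar R/R$ is thus constant on an orbit. At $\theta_2=0$ it is the longitudinal parameter $\bar R_0/R_0$, whose argument is twice the effective $\phi_2$.

### 3.2 A formula for $\lambda$

Write $f^\#(s)=f(s^*)^*$, which is holomorphic in $D$ whenever $f$ is. For real $s$, the observables can be arranged as

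$$
\begin{aligned}
u(s)&\equiv|s-s_\rho|^4\,|A|^2=NN^\#,\\
\bar u(s)&\equiv|s-s_\rho|^4\,|\bar A|^2=\bar N\bar N^\#,\\
v(s)&\equiv2i\,|s-s_\rho|^4\,\Im(\bar AA^*)=\bar NN^\#-N\bar N^\#.
\end{aligned}\tag{3.3}
$$

The right-hand sides are holomorphic in $D$. By the identity theorem, the rates on $J$ fix their values at $s_\rho$, which I write without an argument:

$$
u=RX,\qquad \bar u=\bar R\bar X,\qquad v=\bar RX-R\bar X.\tag{3.4}
$$

Here $X=N^\#(s_\rho)$ and $\bar X=\bar N^\#(s_\rho)$ are unknown and receive contributions from every other process. In what I will call the two-body limit, $N$ and $\bar N$ do not depend on $s$, so that $X=R^*$ and $\bar X=\bar R^*$.

Equation (3.4) implies $u\lambda^2-v\lambda-\bar u=0$. The other root of this quadratic, $-\bar X/X$, is the mirror solution. Only the true root is obliged to stay constant along the orbit.

Let primes denote quantities at a second point $g\Omega$, and set $W=X'\bar X-X\bar X'$. Equations (3.2) and (3.4) give

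$$
\begin{aligned}
d\equiv uv'-u'v&=\chi(g)R\,\big[X(\bar RX'-R\bar X')-X'(\bar RX-R\bar X)\big]=\chi(g)\,R^2\,W,\\
u'\bar u-u\bar u'&=\chi(g)\,R\bar R\,W .
\end{aligned}\tag{3.5}
$$

The unknown $W$ cancels in the ratio. Whenever $d\neq0$,

$$
\boxed{\ \lambda=\frac{u'\bar u-u\bar u'}{uv'-u'v}\ }\tag{3.6}
$$

This gives the modulus and phase of $\lambda$, with no discrete ambiguity, in either neutral channel. Isospin has not been used, and the condition $d\ne0$ can itself be checked on data. In the same way, $v'\bar u-v\bar u'=\chi(g)\bar R^2W$, which yields a null test of the assumptions,

$$
(u'\bar u-u\bar u')^2=(uv'-u'v)(v'\bar u-v\bar u').\tag{3.7}
$$

The condition on $W$ cannot be dropped for a single orbit. Suppose that $R$ and $X$ are non-zero on the orbit but $W=0$ for every $g$. Then $(X,\bar X)(g\Omega)=h_g\,(X,\bar X)(\Omega)$ with $h_g\neq0$. Since $\Im s_\rho\neq0$, there are real $a_g$ and $b_g$ with $e^{i(a_g+b_gs_\rho)}=\chi(g)/h_g$. The amplitudes

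$$
e^{i(a_g+b_gs)}\,\big(N^\#,-\bar N^\#\big)(s,g\Omega)
$$

then satisfy (H1) and eq. (3.2) and reproduce all rates on the orbit, yet have $\lambda=-\bar X/X$. This construction uses the phase freedom familiar from phase-shift analysis [19].

### 3.3 Penguins are not required

It is argued in ref. [7] that only $\sin2\phi_2$ is observable when penguins vanish, and ref. [9] infers that $\rho^+\rho^-$ is unlikely to yield a single solution. That argument equates the strong amplitude at a point with its value at the $CP$-conjugate point, which holds only if the amplitude is $CP$-even. Let $A_\pm(\Omega)=[A(\Omega)\pm A(\kappa\Omega)]/2$ be the $C$-even and $C$-odd parts at planar $\Omega$. For $P=0$, eq. (2.4) gives

$$
\Im(\bar AA^*)=\big(|A_+|^2-|A_-|^2\big)\sin2\phi_2+2\,\Im(A_+A_-^*)\cos2\phi_2 .\tag{3.8}
$$

The cosine therefore survives, as it does in three-body decays [5, 14].

To include penguins, take $g=\kappa$ in eq. (3.5). Let $t_\pm$ and $p_\pm$ be the values at $s_\rho$ of $[(s-s_\rho)^2T_\pm]^\#$ and $[(s-s_\rho)^2P_\pm]^\#$. The even and odd parts of $X$ and $\bar X$ are

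$$
X_\pm=e^{i\phi_2}t_\pm+p_\pm,\qquad \bar X_\pm=\pm\big(e^{-i\phi_2}t_\pm+p_\pm\big).
$$

With $c=\cos\phi_2$, it follows that

$$
W=2(X_+\bar X_--X_-\bar X_+)=-4\big[t_-(t_++c\,p_+)+p_-(p_++c\,t_+)\big].\tag{3.9}
$$

Suppose that $|p_\pm|<|t_\pm|$. The identity

$$
|t_++c\,p_+|^2-|p_++c\,t_+|^2=(1-c^2)\big(|t_+|^2-|p_+|^2\big)\ge0
$$

shows that the bracket in eq. (3.9) has modulus at least $(|t_-|-|p_-|)\,|t_++c\,p_+|$. Hence

$$
|W|\ \ge\ 4\,\big(|t_+|-|p_+|\big)\big(|t_-|-|p_-|\big)\ >\ 0\tag{3.10}
$$

for every $\phi_2$ and all strong phases.

As a check, vanishing penguins give $\bar u=u'$, $\bar u'=u$, $v=zu-u'/z$ and $v'=zu'-u/z$. The numerator of eq. (3.6) is then $u'^2-u^2$ and the denominator is $(u'^2-u^2)/z$, so $\lambda=z$.

What the method needs, then, is a $C$-odd tree amplitude. In both neutral channels $a_1^\pm\pi^\mp$ supplies one. If $F(\Omega)$ is the isobar function for $a_1^+\pi^-$, the $C$-odd part is proportional to $F(\Omega)-F(\kappa\Omega)$ times the difference of the two tree couplings. The first factor is an analytic function of the angles that does not vanish identically, because only $F(\Omega)$ has an $a_1$ pole in $(p_1+p_2+p_3)^2$. Belle's measurement $\Delta\mathcal C=0.54\pm0.13$ [20] indicates that the couplings differ.

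A $\rho^0(\pi\pi)_S$ amplitude serves equally well. For constant couplings, $(s-s_\rho)^2T_-$ is proportional to $s-s_\rho$. The ratio $|t_-/t_+|$ is then twice the ratio of the two amplitudes at $s=\Re s_\rho$, so passing to the pole does not suppress the effect. Neither example enters eq. (3.6) as an input.

## 4 The isospin triangles at the pole

### 4.1 Determination of $\phi_2$

Fix a planar $\Omega$, and let $U$, $\bar U$ and $V$ be the unweighted averages of $u$, $\bar u$ and $v$ over its orbit. Writing $Y=X_\chi$ and $\bar Y=\bar X_\chi$, eqs. (3.2) and (3.4) give

$$
U=RY,\qquad \bar U=\bar R\bar Y,\qquad V=\bar RY-R\bar Y.\tag{4.1}
$$

At the pole, a plain average of rates thus performs the amplitude-level projection (2.3), because $R$ supplies the signs $\chi(g)$. Everything that does not obey eq. (2.5) drops out, including all amplitudes with total isospin 1 or with a dipion of isospin 0 or 2.

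I assume $U\ne0$ in all three channels and define, for the neutral ones,

$$
\mu\equiv\bar Y/Y=\lambda-V/U.\tag{4.2}
$$

In the two-body limit, $U=|R|^2$ and $\mu=\lambda^*$.

After multiplication by $(s-s_\rho)^2$, eq. (2.5) extends from $J$ to $D$ by the identity theorem. Evaluating it at $s_\rho$, and taking the complex conjugate of its value at $s_\rho^*$, gives

$$
\begin{aligned}
R^{+-}+R^{00}&=\sqrt2R^{+0}, &\qquad \lambda^{+-}R^{+-}+\lambda^{00}R^{00}&=z\,\sqrt2R^{+0},\\
Y^{+-}+Y^{00}&=\sqrt2\,Y^{+0}, &\qquad \mu^{+-}Y^{+-}+\mu^{00}Y^{00}&=z^{-1}\sqrt2\,Y^{+0}.
\end{aligned}\tag{4.3}
$$

Eliminating $R^{00}$ and $Y^{00}$ leaves

$$
\sqrt2R^{+0}(\lambda^{00}-z)=(\lambda^{00}-\lambda^{+-})R^{+-},\qquad
\sqrt2\,Y^{+0}(\mu^{00}-z^{-1})=(\mu^{00}-\mu^{+-})Y^{+-}.\tag{4.4}
$$

The product of these two equations involves only $z$ and observables, and the same holds with the neutral channels interchanged. With $\Delta=(\lambda^{00}-\lambda^{+-})(\mu^{00}-\mu^{+-})$,

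$$
(\lambda^{00}-z)(\mu^{00}-z^{-1})=\frac{U^{+-}\Delta}{2U^{+0}},\qquad
(\lambda^{+-}-z)(\mu^{+-}-z^{-1})=\frac{U^{00}\Delta}{2U^{+0}}.\tag{4.5}
$$

Both equations are linear in $z$ and $z^{-1}$. They read $\mu^{ij}z+\lambda^{ij}z^{-1}=K^{ij}$, where

$$
K^{00}=1+\lambda^{00}\mu^{00}-\frac{U^{+-}\Delta}{2U^{+0}},\qquad
K^{+-}=1+\lambda^{+-}\mu^{+-}-\frac{U^{00}\Delta}{2U^{+0}}.
$$

Provided that the denominator is non-zero, their solution is

$$
\boxed{\ e^{2i\phi_2}=\frac{\lambda^{+-}K^{00}-\lambda^{00}K^{+-}}{\lambda^{+-}\mu^{00}-\lambda^{00}\mu^{+-}}\ }\tag{4.6}
$$

If the denominator vanishes, there are two cases.

- If $\lambda^{+-}=\lambda^{00}$, as happens without penguins, eq. (4.4) gives the single solution $z=\lambda^{00}$.
- Otherwise at least one $\lambda^{ij}$ is non-zero, so $z$ satisfies a non-trivial polynomial equation of degree at most two. There are at most two solutions.

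In the second case, suppose that the solutions form a distinct mirror pair, $z$ and $-1/z$. Subtracting their equations gives $(\lambda^{ij}+\mu^{ij})(z+z^{-1})=0$, so $\lambda^{ij}+\mu^{ij}$ must vanish in both channels. In the two-body limit, this requires both effective phases to equal $45^\circ$ modulo $90^\circ$. It is no longer enough that the phase of $\rho^0\rho^0$ does.

### 4.2 Resolving only the all-charged channel

The sample of $\pi^+\pi^-\pi^0\pi^0$ events may be too small for eq. (3.6) while still giving the orbit averages. These fix $\lambda^{+-}-\mu^{+-}$ and $\lambda^{+-}\mu^{+-}$, which leaves the ambiguity

$$
(\lambda^{+-},\mu^{+-})\to(-\mu^{+-},-\lambda^{+-}).\tag{4.7}
$$

Assume that $\lambda^{00}$ is known and that the two choices are distinct, so $\lambda^{+-}+\mu^{+-}\neq0$. Set $x_1=R^{+-}Y^{00}$ and $x_2=R^{00}Y^{+-}$. Equations (4.1) and (4.3) imply

$$
x_1x_2=U^{+-}U^{00},\qquad x_1+x_2=2U^{+0}-U^{+-}-U^{00},\tag{4.8}
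$$

$$
\lambda^{+-}\mu^{00}x_1+\lambda^{00}\mu^{+-}x_2=2U^{+0}-\bar U^{+-}-\bar U^{00}.\tag{4.9}
$$

By eq. (4.8), a false solution must have either the same $(x_1,x_2)$ as the true one or the two interchanged. Subtracting its version of eq. (4.9) from the true one gives, respectively,

$$
(\lambda^{+-}+\mu^{+-})(\mu^{00}x_1+\lambda^{00}x_2)=0,\qquad
(\lambda^{00}+\mu^{00})(\lambda^{+-}x_1+\mu^{+-}x_2)=0.
$$

The false choice is therefore excluded unless

$$
(\lambda^{00}+\mu^{00})\,(\mu^{00}x_1+\lambda^{00}x_2)\,(\lambda^{+-}x_1+\mu^{+-}x_2)=0.\tag{4.10}
$$

In the two-body limit, the three factors are $2\Re\lambda^{00}$, $2\Re(\bar R^{00}R^{+-*})$ and $2\Re(\bar R^{+-}R^{00*})$. The first accounts for the failure at $45^\circ$ found numerically in ref. [7], while the other two were not identified there. In all three cases, the choice (4.7) is settled by applying eq. (3.6) to $\rho^+\rho^-$.

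## 5 Continuation from measured rates

### 5.1 Bound on model dependence

Analytic continuation amplifies errors, so uniqueness must be accompanied by a stability bound. Let $J$ have centre $s_0$ and half-width $h$, and put

$$
y=\frac{s-s_0}{h}=\frac12\Big(w+\frac1w\Big),\qquad |w|\ge1 .
$$

The circle $|w|=1$ maps onto $J$, and $1\le|w|\le r$ maps onto a filled ellipse $E_r$. Let $r_0$ be the value of $|w|$ at $s_\rho$. In this section I assume that $D$ contains $E_r$ for some $r>r_0$, and that the functions (3.3) are bounded there by $M$.

Consider any fitted model that satisfies (H1), (H2) and this bound with the same $s_\rho$. Suppose that its functions (3.3) differ from the true ones by at most $\eta M$ on $J$. Each difference is holomorphic on the annulus, and is bounded by $\eta M$ on the inner circle and by $2M$ on the outer one. Hadamard's three-circles theorem bounds it at $s_\rho$ by

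$$
2M(\eta/2)^{\nu},\qquad \nu=1-\frac{\ln r_0}{\ln r}.\tag{5.1}
$$

Let $n$ be the numerator of eq. (3.6), and let tildes denote model values. Both $n$ and $d$ consist of two products of factors bounded by $M$. Hence $|n-\tilde n|$ and $|d-\tilde d|$ are at most $\epsilon=8M^2(\eta/2)^\nu$. Since $\lambda-\tilde\lambda=[(n-\tilde n)-\tilde\lambda(d-\tilde d)]/d$,

$$
|\lambda-\tilde\lambda|\le\frac{\epsilon\,(1+|\tilde\lambda|)}{|\tilde d|-\epsilon}\qquad\text{if }|\tilde d|>\epsilon.\tag{5.2}
$$

The sign of $\Re\lambda$ is correct as soon as the right-hand side is smaller than $|\Re\tilde\lambda|$. Within this class of amplitudes, a wrong $a_1$ lineshape or a missing partial wave can select the wrong solution only by failing to describe the rates. Equation (4.6) is a rational function of the pole values, so the error on $\phi_2$ is likewise $O(\eta^\nu)$ wherever its denominators are non-zero.

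A further pole at a known position $s_c$ inside $E_r$, such as that of the $\omega$, is accommodated by multiplying $N$ and $\bar N$ by $s-s_c$. This rescales the pole values by a known common factor.

### 5.2 Pole values as moments

A fit can also be avoided, by using a polynomial expansion adapted to the ellipse in the manner of ref. [21]. Let $f$ be one of the functions (3.3), with Laurent coefficients $c_k=c_{-k}$ in $w$. Cauchy's estimate gives $|c_k|\le Mr^{-k}$ for $k\ge0$. In Chebyshev polynomials of the second kind, $Q_k=\sum_{j=0}^kw^{k-2j}$, the expansion is $f=\sum_kf_kQ_k$ with

$$
f_k=\frac2\pi\int_{-1}^1\sqrt{1-y^2}\,Q_k(y)\,f(s_0+hy)\,dy=c_k-c_{k+2}.\tag{5.3}
$$

Thus $|f_k|\le M(1+r^{-2})r^{-k}$, while at the pole $|Q_k(y_\rho)|\le r_0^k/(1-r_0^{-2})$. Summing the geometric tail gives

$$
\Big|f(s_\rho)-\sum_{k=0}^{L}f_kQ_k(y_\rho)\Big|\le M\,\frac{1+r^{-2}}{1-r_0^{-2}}\,\frac{(r_0/r)^{L+1}}{1-r_0/r}.\tag{5.4}
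$$

Each $f_k$ is linear in the rates. It can be estimated as a weighted sum over events in bins around $s_1=s_2$ and the chosen angles, and at fixed $L$ the binning error vanishes with the bin size. If $d\ne0$ and $\Re\lambda\neq0$, finitely many such moments therefore determine the sign of $\Re\lambda$.

For orientation, $\sqrt{s_\rho}\simeq(764-73i)$ MeV [22], with $s_0=\Re s_\rho$ and $h=0.2$ GeV$^2$, gives $r_0\simeq1.7$. If the $K\bar K$ threshold limits the ellipse, then $r\simeq3.7$, $r_0/r\simeq0.46$ and $\nu\simeq0.6$. These numbers are only illustrative. They neglect multi-pion inelasticity, and crossed-channel singularities can reduce $r$ near the $a_1$ bands.

## 6 Results

Assume eq. (2.1), isospin symmetry with electroweak penguins neglected, and (H1) and (H2) on one planar orbit at which the three $U^{ij}$ are non-zero. The following statements then hold for otherwise arbitrary four-pion amplitudes.

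1. In each neutral channel with $d\neq0$, the rates determine the complex parameter $\lambda^{ij}$ uniquely, through eq. (3.6).
2. The condition $d\ne0$ holds whenever $|p_\pm|<|t_\pm|$, for all weak and strong phases. This includes vanishing penguins.
3. Given both $\lambda^{ij}$, the rates determine $\phi_2$ uniquely in $[0,\pi)$, unless $\lambda^{+-}\mu^{00}=\lambda^{00}\mu^{+-}$ with $\lambda^{+-}\neq\lambda^{00}$. At most two solutions remain in that case.
4. It is sufficient to apply eq. (3.6) to $\pi^+\pi^-\pi^+\pi^-$ alone, unless eq. (4.10) holds.

The exception in the third statement is mild. In the two-body limit it requires the two effective phases to coincide modulo $90^\circ$. By eq. (4.5), both solutions then lie at a distance $|\lambda^{00}-\lambda^{+-}|\sqrt{U^{00}/2U^{+0}}$ from $\lambda^{+-}$. The measured longitudinal branching fractions put the square root at about 0.2 [10].

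Three limitations remain. The first is that isospin breaking in the residues themselves, from electroweak penguins and the isoscalar admixture in the $\rho^0$ [23], is not removed, and the charged and neutral $\rho$ poles are taken to coincide. The second is that the error bounds of section 5, unlike the four statements above, need prior values of $r$ and $M$. The third is that I make no projection of the required luminosity. An extrapolation from a single orbit will be statistically weaker than a fit with a correct model to the whole phase space. In early data, the most likely use of these results is therefore to control such a fit through eqs. (3.7) and (5.2).

## 7 Conclusion

I have shown that the $\phi_2$ ambiguity in $B\to\rho\rho$ is resolved by isospin together with the position and spin of the $\rho$ pole. The effective weak phases and $\phi_2$ are explicit functions of the decay rates continued to that pole, outside exceptional configurations that are given in closed form. Compared with ref. [7], no isobar model or penguin contribution is needed, and an effective phase of $45^\circ$ in $\rho^0\rho^0$ is no longer an obstruction by itself. In addition, the amplitudes that accompany $\rho\rho$ in the four-pion final states, including the $I=1$ term, leave no bias in the isospin limit. A study with realistic acceptance and tagging is needed to establish the precision attainable at LHCb and Belle II.
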